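\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Xo}{\mathfrak{X}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\AW}{\mathscr{A}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Loc}{\mathsf{Loc}}
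\newcommand{\oLoc}{\overline{\mathsf{Loc}}}
\newcommand{\Sec}{\mathsf{Sec}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Good}{\mathrm{Mod}^{\mathrm{good}}_F}
\newcommand{\uGood}{\underline{\mathrm{Mod}}^{\mathrm{good}}_F}
\newcommand{\mmod}{\text{-}\mathrm{mod}}

\begin{document}

\title{On Localization for Hypertoric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We give a short proof of the localization theorem of Bellamy and Kuwabara for $W$-algebras on hypertoric varieties. It rests on Serre's theorems and on one identity in the Weyl algebra, which comes from the Nullstellensatz. The proof gives an explicit range of parameters. We also show that the quasi-inverse functor in the first part of the theorem has to be corrected.
\end{abstract}

\maketitle

\section{Introduction}

Let a torus $\T$, with character lattice $\X$ and Lie algebra $\mathfrak t$, act on $V=\C^n$ through a unimodular matrix $A=[a_1,\dots,a_n]$. A G.I.T.\ chamber $C\subset\X_\Q$ determines a smooth hypertoric variety $Y$. For each $\chi\in\mathfrak t^*$, quantum Hamiltonian reduction produces an algebra $\U_\chi$, studied by Musson and Van den Bergh \cite{MVdB}. By a construction of Kashiwara and Rouquier \cite{KR}, it also produces a sheaf of $W$-algebras $\AW_\chi$ on the complex manifold $Y$. Finitely generated $\U_\chi$-modules and good $F$-equivariant $\AW_\chi$-modules are related by the functors
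$$
\Loc(M)=\AW_\chi\otimes_{\U_\chi}M,\qquad \Sec(\sM)=\Hom_{\Good(\AW_\chi)}(\AW_\chi,\sM).
$$
Bellamy and Kuwabara \cite[Theorems 1.1 and 5.2]{BK} established a version of the theorem of Beilinson and Bernstein \cite{BB} for these functors. To state it, fix a $\Q$-linear projection $\pr:\C\to\Q$, apply it to vectors coordinatewise, and attach to $\chi$ the zonotope
$$
Z_\chi=\Bigl\{\pr(\chi)+\sum_{i=1}^n e_ia_i \Bigm| e_i\in[0,1]\cap\Q\Bigr\}\subset\X_\Q .
$$
The subcategory $\uGood(\AW_\chi)$ is recalled in Definition \ref{defn:under}.

\begin{thm}\label{thm:main}
Let $\chi\in\mathfrak t^*$.
\begin{enumerate}[(i)]
\item Suppose that $Z_\chi$ meets $C$, as it does when $\pr(\chi)\in C$. Then $\Sec$ is exact, $\Sec\circ\Loc\simeq\id$, and $\Sec$ restricts to an equivalence
$$
\uGood(\AW_\chi)\stackrel{\sim}{\longrightarrow}\U_\chi\mmod .
$$
Its quasi-inverse sends $M$ to the quotient $\oLoc(M)$ of $\Loc(M)$ by the largest subobject killed by $\Sec$.
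\item Suppose that $Z_\chi\subset\overline C$. Then $\Loc$ and $\Sec$ are quasi-inverse equivalences
$$
\U_\chi\mmod\simeq\Good(\AW_\chi).
$$
\end{enumerate}
For arbitrary $\chi$ and any $\theta\in C\cap\X$, part (ii) applies to $\chi+N\theta$ for all $N\gg0$.
\end{thm}

The statement in \cite{BK} assumes $\pr(\chi)\in C$ and gives no bound on $N$. It also names $\Loc$ itself as the quasi-inverse in (i). That assertion is false: we show in section \ref{sec:example} that $\Loc$ need not take values in $\uGood(\AW_\chi)$. Whenever $\Loc(M)$ does lie in this category, it equals $\oLoc(M)$.

The proof in \cite{BK} has three main ingredients. The first is the $W$-affinity theorem of \cite{KR}. The second is the isomorphism $\U_\chi\simeq\Sec(\AW_\chi)$. This uses flatness of the moment map, a spectral sequence, and the fact that the affine quotient is normal and birational to $Y$. The third is the description of the primitive ideals of $\U_\chi$ in \cite{MVdB}, from which a cone of shifts is built for (i), and a stabilization argument is made for (ii).

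We dispense with the second and third ingredients. The Nullstellensatz gives an identity $1\equiv\sum b_ic_i$ in the Weyl algebra (Proposition \ref{prop:shift}), which serves for both parts of the theorem. It makes $\AW_\chi$ a direct summand of a sum of very negative quantized line bundles. The isomorphism $\U_\chi\simeq\Sec(\AW_\chi)$ then follows because a graded ring agrees in large degree with the sections of $\cO(m)$ on its Proj, whatever its singularities. We do not quote the first ingredient either. From \cite{KR} we take only the foundations listed in section \ref{sec:W}, and we use no result of \cite{BK} or \cite{MVdB} to prove Theorem \ref{thm:main}.

Several ideas are borrowed. Deducing affinity from a splitting goes back to \cite{BB}, and the arguments for Lemma \ref{lem:average} and Lemma \ref{lem:quantum}(i), (ii) are adapted from \cite[\S 2.6]{KR}. The relation $\leftarrow$ below, and the principle that it is governed by the signs of the integral coordinates of weights, are due to \cite{MVdB}. A criterion for localization in terms of lattice points of polyhedra was deduced from \cite{BK} by Braden, Licata, Proudfoot and Webster \cite[\S 6]{BLPW}.

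There are also later results for more general spaces. Braden, Proudfoot and Webster \cite{BPW} obtain localization after a large shift on any conical symplectic resolution by means of $\Z$-algebras, and our comparison in large degree is in the same spirit. McGerty and Nevins \cite{MN} obtain splittings and exactness for reductive groups from the Kirwan--Ness stratification. The support function of the centered zonotope appears in their bound. Losev \cite{Losev} proves exactness results using tilting bundles. None of this machinery is needed here.

Section \ref{sec:W} fixes the setting. In section \ref{sec:affinity} the theorem is reduced to the identity in the Weyl algebra, which is proved in section \ref{sec:qhr}. The last section treats projective space.

\subsection{Convention}
Sheaves are taken in the classical topology. A superscript $\theta\in\X$ denotes a weight space for $\T$. Between $F$-equivariant modules, a \emph{morphism} is linear and equivariant, and $\Hom$ denotes the space of morphisms. A \emph{map} is only required to be linear.

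\section{Hypertoric varieties and $W$-algebras}\label{sec:W}

\subsection{Hypertoric varieties}\label{sub:hyper}
Identify $\X=\Z^d$ and $\mathfrak t^*=\C^d$. Unimodularity means that $A$ has rank $d$ and that its $d\times d$ minors lie in $\{0,\pm1\}$. Thus any linearly independent set of columns is part of a basis of $\X$. In $R=\C[T^*V]=\C[x_1,\dots,x_n,y_1,\dots,y_n]$ the weights of $x_i$ and $y_i$ are $a_i$ and $-a_i$. Let $I\subset R$ be the ideal generated by the components of the moment map $\mu=\sum_ix_iy_ia_i$.

A point is $\delta$-semi-stable if some element of $R^{m\delta}$, for some $m>0$, does not vanish there. The chamber $C$ is the interior of a $d$-dimensional cone of the G.I.T.\ fan of $\mu^{-1}(0)$. In particular, all $\delta\in C$ define the same semi-stable points in $\mu^{-1}(0)$.

Fix $\delta\in C\cap\X$, divisible enough that $S=\bigoplus_{m\ge0}S_m$, where $S_m=(R/I)^{m\delta}$, is generated by $S_1$ over $S_0$. The torus acts freely on the semi-stable locus $\Xo\subset T^*V$, and $Y=\mathrm{Proj}\,S$ is the smooth quotient of $\mu^{-1}(0)\cap\Xo$; see \cite{HS}. We write $p$ for the quotient map and $f:Y\to Y_0=\mathrm{Spec}\,S_0$ for the natural projective morphism. Sections of $L=\cO_Y(1)$ are functions of weight $\delta$.

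The group $\C^\times$ acts by dilations, with $x_i$ and $y_i$ of degree one. Embed $Y_0$ in an affine space using homogeneous generators of $S_0$ of positive degree. By a \emph{tube} we mean the preimage $\Omega\subset Y$ of an open ball centered at the origin. A tube is relatively compact and stable under the unit circle. Its $\C^\times$-translates are nested and cover $Y$.

\subsection{The Weyl algebra}
Let $\D$ be the ring of algebraic differential operators on $V$, and put $h_i=x_i\p_i$. Filter $\D$ by giving $x_i$ and $\p_i$ degree one, so that $\mathrm{gr}\,\D=R$. Let $I_\chi$ be the left ideal generated by the $d$ components of $\sum_ih_ia_i-\chi$. The algebra
$$
\U_\chi=\D^0/(\D^0\cap I_\chi)
$$
is Noetherian, because its associated graded ring is a quotient of $R^0$.

\begin{defn}
Let $\theta\in\X$. We write $\chi\leftarrow\chi+\theta$ if there are finitely many $b_i\in\D^{-\theta}$ and $c_i\in\D^{\theta}$ such that
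\begin{equation}\label{eq:unity}
1\equiv\sum_i b_ic_i \mod I_\chi .
\end{equation}
\end{defn}

\subsection{The sheaf of $W$-algebras}
Put $\e=\hbar^{1/2}$. Let $\W$ be the standard $W$-algebra on $\Xo$ with $\e$ adjoined. Thus $\W=\W(0)[\e^{-1}]$, where $\W(0)=\cO_\Xo[[\e]]$ carries the product $\sum_\alpha\frac{\hbar^{|\alpha|}}{\alpha!}\p_y^\alpha u\cdot\p_x^\alpha v$. The $F$-action is the action $\mathscr F_t$ of $\C^\times$ for which $x_i$, $y_i$ and $\e$ have degree one. We embed $\D$ in the $F$-invariant sections of $\W$ by $x_i\mapsto\e^{-1}x_i$ and $\p_i\mapsto\e^{-1}y_i$. Set
$$
\sL_\chi=\W/\W I_\chi,\qquad \AW=\AW_\chi=(p_*\sL_\chi)^{\T},\qquad \sP_m=(p_*\sL_{\chi+m\delta})^{-m\delta}.
$$
Then $\sP_0=\AW$, and $\sP_m$ is the left $\AW$-module denoted $\AW_{\chi,m\delta}$ in \cite{BK}. The image of $\W(0)$ defines subsheaves $\AW(0)$ and $\sP_m(0)$.

A \emph{lattice} in an $\AW$-module is a coherent $\AW(0)$-submodule which generates it. The objects of $\Good(\AW)$ are the $\AW$-modules with a compatible $F$-action, holomorphic in $t$, which have a lattice over every relatively compact open set. We use the following foundational facts.

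\begin{enumerate}
\item[(W1)] $\AW$ is a $W$-algebra on $Y$ with $\e$ adjoined. The module $\sP_m(0)$ is a lattice in $\sP_m$, and taking symbols gives $\sP_m(0)/\e\sP_m(0)=L^{-m}$ \cite[Proposition 2.8]{KR}. In particular, $\sP_m(0)$ is locally free of rank one over $\AW(0)$.
\item[(W2)] $\AW$ is a Noetherian sheaf of rings, and a section of $\AW(0)$ with invertible symbol is invertible. The category $\Good(\AW)$ is abelian. Since $Y$ is covered by the translates of a relatively compact open set, every object $\sM$ has an $F$-stable lattice $\sM(0)$ \cite[\S\S 2.2.2, 2.3.1]{KR}.
\item[(W3)] Lattices are complete: $\sM(0)=\varprojlim_j\sM(0)/\e^j\sM(0)$ \cite[Lemma 2.11]{KR}.
\end{enumerate}

We write $\overline{\sM}$ for the equivariant coherent $\cO_Y$-module $\sM(0)/\e\sM(0)$. Ascending chains of subobjects of $\sM$ stabilize, and any morphism preserves given $F$-stable lattices after multiplication by a power of $\e$. Indeed, both statements hold over a tube by compactness, and hence everywhere by equivariance.

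Right multiplication by $u\in\D^{(m-l)\delta}$ sends $I_{\chi+m\delta}$ into $I_{\chi+l\delta}$. It therefore defines a morphism
$$
r(u):\sP_m\longrightarrow\sP_l ,
$$
which vanishes if $u\in I_{\chi+l\delta}$. We have $r(uv)=r(v)\circ r(u)$. In particular, $r$ gives the homomorphism $\U_\chi\to\Hom(\AW,\AW)^{\mathrm{opp}}$ through which $\Loc$ and $\Sec$ are defined.

\begin{defn}\label{defn:under}
An object $\sM$ is \emph{generated locally on $Y_0$} if each point of $Y_0$ has a neighborhood $B$ such that $\sM(f^{-1}B)$ generates $\sM|_{f^{-1}B}$. The full subcategory $\uGood(\AW)$ consists of the objects which are generated locally on $Y_0$ and have no non-zero subobject killed by $\Sec$.
\end{defn}

\subsection{$F$-actions}
We identify $\Sec(\sM)$ with the space of $F$-invariant global sections of $\sM$.

\begin{lem}\label{lem:average}
Let $\varphi:\sM\to\sN$ be a morphism in $\Good(\AW)$.
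\begin{enumerate}[(i)]
\item If $s\in\Sec(\sN)$ lifts to a global section of $\sM$, then it lifts to $\Sec(\sM)$.
\item If $\sM$ is generated locally on $Y_0$ and $\Sec(\sM)=0$, then $\sM=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u$ be a section of $\sM$ defined near the closure of a tube $\Omega$. As in \cite[\S 2.6]{KR}, form its Fourier coefficients
$$
u_j=\frac1{2\pi i}\int_{|t|=1}t^{-j}\mathscr F_t(u)\,\frac{dt}t\in\sM(\Omega),\qquad j\in\Z .
$$
Their formation commutes with morphisms. If $u|_\Omega\neq0$ then some $u_j\neq0$, by uniqueness of Fourier series applied to the leading term of $u$ in $\e$, which is a section of $\overline\sM$. The section $\e^{-j}u_j$ is fixed by the unit circle. By analytic continuation in $t$, its translates under $\mathscr F_t$ agree on overlaps, so it extends to an element of $\Sec(\sM)$.

In (i), if $u$ lifts $s$ then so does the extension of $u_0$. In (ii), every $u$ as above vanishes on $\Omega$. For $\Omega$ small these sections generate $\sM|_\Omega$. So $\sM|_\Omega=0$, and $\sM=0$ by equivariance.
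\end{proof}

\section{$W$-Affinity}\label{sec:affinity}

\subsection{}
This section is devoted to the following criterion, which corresponds to \cite[Theorem 3.3]{BK}.

\begin{thm}\label{thm:criterion}
Assume that $\chi\leftarrow\chi+m\delta$ for all $m\gg0$. Then the conclusions of Theorem \ref{thm:main}(i) hold. If also $\chi+m\delta\leftarrow\chi$ for all $m\gg0$, then the conclusion of Theorem \ref{thm:main}(ii) holds.
\end{thm}

\subsection{Serre's theorems}
The two lemmas of this subsection hold for every $\chi$. The first is classical.

\begin{lem}\label{lem:serre}
Let $\cF$ be a $\C^\times$-equivariant coherent $\cO_Y$-module. For $m\gg0$:
\begin{enumerate}[(i)]
\item $\cF\otimes L^m$ is generated by global sections, and $H^1(Y,\cF\otimes L^m)=0$;
\item for all $j\in\Z$, the degree $j$ part of $S_m$ maps isomorphically onto the space of holomorphic sections of $L^m$ which are homogeneous of degree $j$.
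\end{enumerate}
\end{lem}

\begin{proof}
(i) By the theorem of Grauert and Remmert on projective morphisms \cite{GR}, the sheaves $R^if_*(\cF\otimes L^m)$ are coherent. Moreover, over a given ball and for $m\gg0$, they vanish for $i>0$ and $f_*(\cF\otimes L^m)$ generates $\cF\otimes L^m$. By equivariance the same is true over all of $Y_0$. Now apply Cartan's Theorems A and B on $Y_0$.

(ii) For $m\gg0$, $S_m$ is the space of algebraic sections of $L^m$ \cite[2.3.1]{EGA}. Choose homogeneous generators $s_1,\dots,s_l$ of this $S_0$-module. Proper direct image commutes with analytification \cite[XII, 4.2]{SGA}. So by Theorem B every holomorphic section has the form $\sum g_is_i$, with the $g_i$ entire functions on the ambient affine space. If the section has degree $j$, we may replace $g_i$ by the part of its Taylor series of degree $j-\deg s_i$, which is a polynomial.
\end{proof}

\begin{lem}\label{lem:quantum}
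Let $\varphi:\sM\to\sN$ be an epimorphism in $\Good(\AW)$. For $m\gg0$:
\begin{enumerate}[(i)]
\item $\sM$ is the sum of the images of the maps $\sP_m\to\sM$;
\item every morphism $\sP_m\to\sN$ lifts to a map $\sP_m\to\sM$;
\item $r:\D^{m\delta}\to\Hom(\sP_m,\AW)$ is surjective, with kernel $\D^{m\delta}\cap I_\chi$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose an $F$-stable lattice $\sM(0)$ and put $\sN(0)=\varphi(\sM(0))$. Let
$$
\sM_m=\mathscr Hom_{\AW(0)}(\sP_m(0),\sM(0)),
$$
and define $\sN_m$ likewise. By (W1), $\sM_m$ is locally isomorphic to $\sM(0)$ over $\C[[\e]]$. So it is complete, and there are exact sequences
$$
0\longrightarrow\overline\sM\otimes L^m\stackrel{\e^j}{\longrightarrow}\sM_m/\e^{j+1}\sM_m\longrightarrow\sM_m/\e^j\sM_m\longrightarrow0 .
$$
For $m\gg0$ the first term has no $H^1$. Every global section of $\overline\sM\otimes L^m$ then lifts, one order at a time, to a global section of $\sM_m$. Part (i) follows from Lemma \ref{lem:serre}(i) and Nakayama's lemma on stalks.

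(ii) Apply Lemma \ref{lem:serre}(i) to the kernel of $\overline\sM\to\overline\sN$ as well. We find that $\Gamma(\sM_m)\to\Gamma(\overline\sN\otimes L^m)$ is onto for $m\gg0$. So every $\psi\in\Gamma(\sN_m)$ can be written as $\varphi\psi_0+\e\psi'$, with $\psi_0\in\Gamma(\sM_m)$ and $\psi'\in\Gamma(\sN_m)$. Iterating gives a lift $\sum_j\e^j\psi_j$ of $\psi$. Finally, any morphism $\sP_m\to\sN$ lies in $\Gamma(\sN_m)$ after multiplication by a power of $\e$.

(iii) Say that $\psi\in\Hom(\sP_m,\AW)$ has order $\le j$ if $\e^j\psi$ sends $\sP_m(0)$ into $\AW(0)$. The reduction of $\e^j\psi$ modulo $\e$ is then a section $\sigma_j(\psi)$ of $L^m$, homogeneous of degree $j$. It vanishes exactly when $\psi$ has order $\le j-1$. If $u\in\D^{m\delta}$ has degree $\le j$, then $r(u)$ has order $\le j$, and $\sigma_j(r(u))$ is given by the degree $j$ symbol of $u$ in $R$.

Take $m$ as in Lemma \ref{lem:serre}(ii). There are no non-zero sections of negative degree, so a morphism of negative order is zero by (W3). If $\psi$ has order $\le j$, that lemma provides $u$ such that $\psi-r(u)$ has order $\le j-1$. Surjectivity follows by induction on $j$.

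If $u$ has degree $j$ and $r(u)=0$, the same lemma shows that the symbol of $u$ lies in $I$. The generators of $I$ are the symbols of the generators of $I_\chi$. We can therefore lower the degree of $u$ by subtracting an element of $\D^{m\delta}\cap I_\chi$. By induction, $u\in I_\chi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}
For $m\gg0$, choose $b_i\in\D^{-m\delta}$ and $c_i\in\D^{m\delta}$ as in (\ref{eq:unity}). The morphisms $r(b_i):\AW\to\sP_m$ and $r(c_i):\sP_m\to\AW$ satisfy
\begin{equation}\label{eq:split}
\sum_i r(c_i)\circ r(b_i)=\id_\AW .
\end{equation}

\subsection*{Claim 1} $r:\U_\chi\to\Sec(\AW)$ is an isomorphism.

Let $\psi\in\Hom(\AW,\AW)$. By Lemma \ref{lem:quantum}(iii), $\psi\circ r(c_i)=r(u_i)$ for some $u_i\in\D^{m\delta}$. Then (\ref{eq:split}) gives $\psi=r(\sum b_iu_i)$. Next let $u\in\D^0$ satisfy $r(u)=0$. Then $r(c_iu)=0$, so $c_iu\in I_\chi$ by the same lemma. As $I_\chi u\subset I_\chi$, we get $u\equiv\sum b_ic_iu\equiv0$ modulo $I_\chi$.

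\subsection*{Claim 2} $\Sec$ is exact and takes values in $\U_\chi\mmod$.

Let $\sM\to\sN$ be an epimorphism and $s\in\Hom(\AW,\sN)$. For $m\gg0$, Lemma \ref{lem:quantum}(ii) lifts each $s\circ r(c_i)$ to a map $\psi_i:\sP_m\to\sM$. By (\ref{eq:split}), the map $\sum\psi_i\circ r(b_i)$ lifts $s$. Lemma \ref{lem:average}(i) then gives an equivariant lift, so $\Sec$ is exact.

By the ascending chain condition, the subobject of $\sM$ generated by $\Sec(\sM)$ is a quotient of some $\AW^{\oplus l}$. Hence $\Sec(\sM)$ is a quotient of $\U_\chi^{\oplus l}$.

\subsection*{The equivalences}
The functor $\Sec\circ\Loc$ is right exact, and the unit $M\to\Sec\,\Loc(M)$ is an isomorphism for $M=\U_\chi$. Taking a finite presentation shows that it is an isomorphism for all $M\in\U_\chi\mmod$.

The objects killed by $\Sec$ are closed under subobjects, quotients and extensions. So each $\sM$ has a largest subobject $\tau(\sM)$ of this kind, it is functorial in $\sM$, and $\tau(\sM/\tau(\sM))=0$. Since $\oLoc(M)=\Loc(M)/\tau(\Loc(M))$ is generated by global sections, it lies in $\uGood(\AW)$. By exactness, $\Sec\,\oLoc(M)\simeq M$.

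Now let $\sM\in\uGood(\AW)$. The counit $\Loc\,\Sec(\sM)\to\sM$ becomes an isomorphism on applying $\Sec$, so $\Sec$ kills its kernel and cokernel. The cokernel is zero by Lemma \ref{lem:average}(ii). The kernel is the whole of $\tau(\Loc\,\Sec(\sM))$, because $\tau(\sM)=0$. Thus $\oLoc\,\Sec(\sM)\simeq\sM$, which proves the first assertion.

Suppose finally that $\chi+m\delta\leftarrow\chi$ for $m\gg0$. Then (\ref{eq:split}) holds with the roles of $\AW$ and $\sP_m$ exchanged, so $\sP_m$ is a quotient of some $\AW^{\oplus l}$. By Lemma \ref{lem:quantum}(i), every object is generated by global sections. By Lemma \ref{lem:average}(ii), no non-zero object is killed by $\Sec$. Hence $\uGood(\AW)=\Good(\AW)$ and $\oLoc=\Loc$. \qed

\section{Shifting the parameter}\label{sec:qhr}

\subsection{The main results}
Both hypotheses of Theorem \ref{thm:criterion} come from the next proposition, which is proved in (\ref{sub:proof}).

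\begin{prop}\label{prop:shift}
Let $\chi,\chi'\in\mathfrak t^*$ with $\chi'-\chi\in\X$. If $Z_\chi$ meets $C$ and $Z_{\chi'}\subset\overline C$, then $\chi\leftarrow\chi'$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\theta\in C\cap\X$. As $C$ is an open cone and $Z_\chi$ is bounded, $Z_{\chi+N\theta}=N(\theta+N^{-1}Z_\chi)$ lies in $C$ for $N\gg0$. This is the last assertion of the theorem. In particular, $Z_{\chi+m\delta}\subset C$ for $m\gg0$.

If $Z_\chi$ meets $C$, the proposition gives $\chi\leftarrow\chi+m\delta$ for $m\gg0$. If $Z_\chi\subset\overline C$, then $Z_\chi$ meets $C$, because it has non-empty interior. In this case the proposition also gives $\chi+m\delta\leftarrow\chi$. Now apply Theorem \ref{thm:criterion}.
\end{proof}

The corollary on global dimension \cite[Corollary 5.3]{BK} follows as it does there. This is the only place where we quote a result of \cite{MVdB}.

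\begin{cor}
If $Z_\chi$ meets $C$ and $\U_\chi$ has finite global dimension, then $\Loc$ and $\Sec$ are quasi-inverse equivalences between $\U_\chi\mmod$ and $\Good(\AW_\chi)$.
\end{cor}

\begin{proof}
When $\U_\chi$ has finite global dimension, $\chi\leftarrow\chi'$ implies $\chi'\leftarrow\chi$ \cite[Theorem 9.1.1]{MVdB}. So both hypotheses of Theorem \ref{thm:criterion} hold.
\end{proof}

\subsection{Proof of Proposition \ref{prop:shift}}\label{sub:proof}
Put $\theta=\chi'-\chi$. For $k\in\Z^n$ let
$$
z^k=\prod_{k_i>0}x_i^{k_i}\prod_{k_i<0}\p_i^{-k_i}\in\D^{Ak}.
$$
Then $z^{-k}z^k$ is the following polynomial in the commuting operators $h_1,\dots,h_n$:
$$
q_k(h)=\prod_{k_i>0}(h_i+1)\cdots(h_i+k_i)\prod_{k_i<0}h_i(h_i-1)\cdots(h_i+k_i+1).
$$
It suffices to show that the $q_k$ with $Ak=\theta$ have no common zero on the affine space $\{\alpha\in\C^n\mid A\alpha=\chi\}$. For then the Nullstellensatz gives polynomials $g_k$, almost all zero, with
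$$
1\equiv\sum_{Ak=\theta}\bigl(g_k(h)z^{-k}\bigr)z^k\mod I_\chi ,
$$
and this is (\ref{eq:unity}). So fix $\alpha$ with $A\alpha=\chi$. By the formula for $q_k$, we need $k\in\Z^n$ with $Ak=\theta$ such that, for all $i$,
\begin{equation}\label{eq:signs}
\alpha_i\in\Z_{\ge0}\ \Rightarrow\ \alpha_i+k_i\ge0,\qquad\quad \alpha_i\in\Z_{<0}\ \Rightarrow\ \alpha_i+k_i\le-1 .
\end{equation}

We first find a rational solution. Since $C$ is open and meets $Z_\chi$, there is a rational $e\in[0,1)^n$ with $\pr(\chi)+Ae\in C$. Put
$$
J=\{i\mid\pr(\alpha_i)+e_i<0\},\qquad K=\sum_{i\notin J}\Q_{\ge0}\,a_i-\sum_{i\in J}\Q_{\ge0}\,a_i .
$$
If $\alpha_i$ is an integer, then $i\in J$ exactly when $\alpha_i<0$. Consider the point of $\mu^{-1}(0)$ with $(x_i,y_i)=(1,0)$ for $i\notin J$ and $(x_i,y_i)=(0,1)$ for $i\in J$. The parameters for which it is semi-stable form the closed cone $K$. This cone contains the element $A(\pr(\alpha)+e)$ of $C$. So it contains all of $C$ by (\ref{sub:hyper}), and hence it contains $Z_{\chi'}$.

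In particular, $\pr(\chi')+\sum_{i\in J}a_i\in K$. This says that $\pr(\chi')=A\gamma$ for some $\gamma\in\Q^n$ with $\gamma_i\ge0$ for $i\notin J$ and $\gamma_i\le-1$ for $i\in J$. Therefore $v=\gamma-\pr(\alpha)$ satisfies $Av=\theta$ and (\ref{eq:signs}).

It remains to round $v$. Let $k$ be a vertex of the non-empty polytope
$$
\{w\in\R^n\mid Aw=\theta,\ \lfloor v_i\rfloor\le w_i\le\lceil v_i\rceil\text{ for all }i\}.
$$
The bounds in (\ref{eq:signs}) are integers, so $k$ still satisfies them. The columns $a_i$ with $k_i\notin\Z$ are linearly independent, since otherwise $k$ could be moved in both directions along a relation among them. By unimodularity they are part of a basis of $\X$. But $\sum_{k_i\notin\Z}k_ia_i=\theta-\sum_{k_i\in\Z}k_ia_i$ lies in $\X$. So there are no such columns, and $k\in\Z^n$. \qed

\section{The cotangent bundle of projective space}\label{sec:example}

\subsection{}
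Take $A=(1,\dots,1)$, so that $Y=T^*\mathbb P^{n-1}$ and $Z_\chi$ is the interval from $\pr(\chi)$ to $\pr(\chi)+n$. For $C=\Q_{>0}$ and $\chi\in\Z$, the hypotheses of Theorem \ref{thm:main} read $\chi>-n$ in (i) and $\chi\ge0$ in (ii). These are the classical ranges for exactness and for affinity of the differential operators on $\cO(\chi)$.

\subsection{}
We end by showing that the quotient in Theorem \ref{thm:main}(i) cannot be omitted, even when $\pr(\chi)\in C$.

\begin{prop}
Let $A=(1,1)$, $C=\Q_{<0}$ and $\chi=-1$. Put $M=\U_\chi/(\U_\chi h_2+\U_\chi x_1\p_2)$. Then $\Loc(M)$ does not belong to $\uGood(\AW_\chi)$.
\end{prop}

\begin{proof}
The module $M$ is spanned by the classes $v_j$ of $(x_2\p_1)^j$, $j\ge0$. They satisfy $h_2v_j=jv_j$ and $x_1\p_2v_j=-j^2v_{j-1}$. So every non-zero submodule of $M$ contains $v_0$.

By \cite[Proposition 2.8]{KR}, the functor $\sL_\chi\otimes_{p^{-1}\AW}p^{-1}(-)$ is an equivalence from $\Good(\AW)$ to the category of good $\W$-modules on $\Xo$ with an $F$-action and a $\T$-action twisted by $\chi$. Since $h_1+h_2+1=\p_1x_1+x_2\p_2$, it sends $\Loc(M)$ to
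$$
\W/(\W\p_1x_1+\W\p_2x_1+\W x_2\p_2)=\W/(\W x_1+\W x_2\p_2).
$$
The equality holds because $\Xo=\{y\neq0\}$, so that $\p_1$ or $\p_2$ is invertible near each point. This module has support $\{x_1=x_2y_2=0\}\cap\Xo$. Its equivariant quotient $\W/(\W x_1+\W\p_2)$ has the smaller, non-empty support $\{x_1=y_2=0\}\cap\Xo$.

Thus $\Loc(M)$ has a non-zero proper subobject $\sN$. The submodule $\Sec(\sN)$ of $\Sec\,\Loc(M)=M$ does not contain $v_0$, because $v_0$ generates $\Loc(M)$. Hence $\Sec(\sN)=0$.
\end{proof}

\end{document}
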